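\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\Large\bf Persistence of the centroid for general attachment functions}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the centroid of a random tree in which each new vertex attaches to an old one with probability proportional to a function $f$ of its degree. We prove that one vertex is eventually the unique centroid whenever $f$ is convex, concave, or regularly varying of index different from 1, whenever $f(k)/k$ has a finite limit, and whenever the standard Malthusian condition holds. For all $f$ with at most exponential growth in continuous time, including all $f(k)=O(k)$, we give a necessary and sufficient condition for persistence, and show that persistence of the centroid implies persistence of the top $K$ vertices for every $K$. When $\sum f(k)^{-2}<\infty$, the condition involves only the mean population size. Finally, Jog and Loh suggested that the centroid might persist for every $f$. We show that this fails even for a nondecreasing $f$ with $k\le f(k)\le(1+\delta)k$ for $k\ge2$, where $\delta>0$ is arbitrary.
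\end{abstract}

\section{Introduction}

Early vertices of a growing network tend to occupy central positions, and a basic question is whether the most central position eventually stops changing hands. For trees, a natural candidate for this position is the centroid, the vertex whose removal leaves the smallest largest component. Ranking vertices by the same statistic gives confidence sets for the root~\cite{BDL}, so the question is also whether these sets stabilize.

Jog and Loh~\cite{JL} proved that the centroid and the top $K$ vertices persist for uniform attachment, linear preferential attachment, and diffusion on a regular tree. They conjectured that the centroid persists for a wider class of attachment functions $f$, and possibly for all of them. They later proved a weaker property for sublinear $f$~\cite{JL2}. The most general result we know is due to Banerjee and Bhamidi~\cite{BB}. Put
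\[
P_k(\theta)=\prod_{i=1}^k\frac{f(i)}{f(i)+\theta},\qquad \rho(\theta)=\sum_{k\ge1}P_k(\theta).
\]
They prove persistence of the top $K$ vertices under four hypotheses: $\inf f>0$; $f(k)=O(k)$; $1<\rho(\theta)<\infty$ for some $\theta$; and $\limsup f(k)/k<\lambda$, where $\rho(\lambda)=1$. Other centrality measures in uniform attachment trees are treated in~\cite{CDL}.

More is known about the vertex of largest degree, or hub. It persists for convex unbounded $f$~\cite{Gal}. Iyer~\cite{Iyer} showed that if $\rho$ is finite somewhere, then the hub persists exactly when $\sum f(k)^{-2}<\infty$. He also proved that it persists when $f(k)/k$ is increasing up to a constant factor. Galganov and Ilienko~\cite{GI} constructed a strongly oscillating $f$ whose limiting tree is locally finite with a single infinite path. They do not discuss centroids, but such a tree cannot have a persistent one. Their example leaves open the cases of monotone $f$ and of at most linear $f$.

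Our first contribution is an exact criterion (Theorem~\ref{thm:crit}). If $\rho$ is finite somewhere, the centroid persists almost surely if and only if the proportion of the tree on one side of the first edge converges almost surely to a limit in $(0,1)$. In that case the top $K$ vertices persist for every $K$. If also $\sum f(k)^{-2}<\infty$, the criterion is that $M(t+s)/M(t)$ converges for every $s$, where $M$ is the function with Laplace--Stieltjes transform $1/(1-\rho)$.

Our second contribution (Theorem~\ref{thm:main}) removes three of the four hypotheses of~\cite{BB}. It also covers two regimes outside the scope of that paper: asymptotically linear $f$ for which $\rho(\lambda)=1$ has no solution, and superlinear $f$. Our third contribution (Theorem~\ref{thm:fail}) shows that monotonicity is not enough, and that convergence of $f(k)/k$ cannot be relaxed to confinement in a short interval. The table summarizes these results.

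\begin{center}
\begin{tabular}{|l||l|}
\hline
\textbf{attachment function} & \textbf{conclusion}\\ \hline\hline
$1<\rho(\theta)<\infty$ for some $\theta$ & top $K$ persist for all $K$\\ \hline
$f(k)/k\to c\in[0,\infty)$ & top $K$ persist for all $K$\\ \hline
$f(k)/k\uparrow\infty$, or regularly varying of index $>1$ & centroid persists and is the hub\\ \hline
a nondecreasing $f$ with $1\le f(k)/k\le1+\delta$, $k\ge2$ & fails with positive probability\\ \hline
a nondecreasing step function & fails almost surely\\ \hline
\end{tabular}
\end{center}

Section~\ref{sec:prelim} defines the model and its embedding in continuous time. Section~\ref{sec:crit} proves the criterion, Section~\ref{sec:exist} proves persistence, and Section~\ref{sec:fail} gives the counterexamples. Section~\ref{sec:disc} describes what remains open. Two strong laws for branching processes are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

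\subsection{Centrality}

Let $T_2\subset T_3\subset\cdots$ be trees, where $T_n$ has vertices $v_1,\dots,v_n$. Let $\psi_n(v)$ be the size of the largest component of $T_n\setminus\{v\}$. A \emph{centroid} is a minimizer of $\psi_n$. A centroid satisfies $\psi_n(v)\le n/2$~\cite[Lemma 2.1]{JL}, and a vertex with $\psi_n(v)<n/2$ is the unique centroid. We write $\Delta_n$ for the maximum degree of $T_n$.

\begin{definition}
A vertex is a \emph{persistent centroid} if it is a centroid of $T_n$ for all large $n$, and a \emph{persistent hub} if its degree is $\Delta_n$ for all large $n$. The \emph{top $K$ vertices persist} if there are $\nu_1,\dots,\nu_K$ such that, for all large $n$,
\[
\psi_n(\nu_1)<\dots<\psi_n(\nu_K)<\psi_n(v)\qquad\text{for all other }v\in T_n.
\]
\end{definition}

\subsection{Random growing trees}

Fix $f:\{1,2,\dots\}\to(0,\infty)$. The tree $T_2$ is an edge, and $v_{n+1}$ attaches to $v\in T_n$ with probability proportional to $f(\deg_n v)$. We regard $v_1$ and $v_2$ as roots, so a vertex of degree $d$ has $d-1$ children.

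We use the standard embedding in continuous time~\cite{RTV,BB}. Each potential vertex $v$ has independent exponential \emph{clocks} $X_{v,i}$ of rates $f(i)$, $i\ge1$. Put $\sigma_{v,i}=X_{v,1}+\dots+X_{v,i}$. If $v$ is born at time $b_v$, then its child of \emph{rank} $i$ is born at time $b_v+\sigma_{v,i}$. The roots are born at time 0. Observed at successive births, this process is $(T_n)$. We omit the index $v$ when $v=v_1$, and write
\[
s_i=\E\sigma_i=\sum_{j\le i}\frac1{f(j)},\qquad \zeta_{v,i}=\sigma_{v,i}-s_i.
\]

Let $Z_v(t)$ count $v$ and its descendants born by time $b_v+t$, with $Z_v(t)=0$ for $t<0$. The two roots give independent copies $Z$ and $Z'$, and $Z_i$ denotes the process of the $i$th child of $v_1$. Let $M(t)=\E Z(t)$. Since $\E e^{-\theta\sigma_k}=P_k(\theta)$, we have
\[
\int_{[0,\infty)}e^{-\theta t}\,dM(t)=\frac1{1-\rho(\theta)}\qquad\text{if }\rho(\theta)<1.
\]
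We say that $f$ has \emph{exponential growth} if $\rho(\theta)<\infty$ for some $\theta$. This holds whenever $f(k)=O(k)$. It implies that $\rho(\theta)<1$ for large $\theta$, and then $M(t)$ and, almost surely, $Z(t)$ are $O(e^{\theta t})$.

The letters $c,C$ denote positive constants that may change from line to line. We will use Potter's bound. Suppose that $A$ is nondecreasing, vanishes on $(-\infty,0)$, has $A(0)\ge1$, and satisfies $A(t+s)/A(t)\to e^{\lambda s}$ for all $s$. Then for $0<\kappa<\lambda<\theta$,
\begin{equation}\label{potter}
A(t+x)\le CA(t)\max(e^{\kappa x},e^{\theta x})\qquad(t\ge0,\ x\in\mathbb R).
\end{equation}

Let $\tau_n$ and $\tau_n'$ be the times at which $Z$ and $Z'$ reach $n$. The next lemma is the argument of Dekking and Host~\cite{DH}.

\begin{lemma}\label{lem:DH}
We have $\E|\tau_n-\tau_n'|\le2s_2$. In particular, $\liminf|\tau_n-\tau_n'|<\infty$ almost surely.
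\end{lemma}
\begin{proof}
The first two children of $v_1$ show that $\E\tau_n\le s_2+\E\min(\tau_n,\tau_n')=s_2+\E\tau_n-\frac12\E|\tau_n-\tau_n'|$. Here $\E\tau_n\le s_{n-1}<\infty$. The last assertion is Fatou's lemma.
\end{proof}

\section{A criterion for persistence}\label{sec:crit}

Throughout this section $f$ has exponential growth. We say that the \emph{strong law} holds if $Z(t)/Z'(t)$ converges almost surely to a limit in $(0,\infty)$. Taking for $A$ a typical realization of $Z'$, we then obtain a deterministic nondecreasing function with
\begin{equation}\label{SL}
\frac{Z(t)}{A(t)}\to W\in(0,\infty)\ \text{ a.s.},\qquad \frac{A(t+s)}{A(t)}\to e^{\lambda s}\ \text{ for some }\lambda>0.
\end{equation}
To see the second limit, note that given $X_1>s$, the process $Z(s+\cdot)$ has the law of $Z$. Hence $A(t+s)/A(t)$ converges in $(0,\infty)$, and the limit is multiplicative and monotone in $s$. The inequality $W\ge\sum_ie^{-\lambda\sigma_i}W_i$, with $W_i$ the limit for $Z_i$, excludes $\lambda=0$.

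We first show that persistence forces this regularity.

\begin{lemma}\label{lem:nec}
If a persistent centroid exists almost surely, then the strong law holds.
\end{lemma}
\begin{proof}
\emph{Step 1: a random time shift.} The side of the first edge that contains a centroid is at least as large as the other side. Thus $\tau_n-\tau_n'$ is eventually nonnegative or eventually nonpositive. Conditioning on $X_1>s$ shifts $(\tau_n)_{n\ge2}$ by $s$ in law. Using symmetry as well, we see that $\tau_n-\tau_n'-s$ is eventually nonnegative or eventually nonpositive for every rational $s$. So $\tau_n-\tau_n'$ converges, and the limit is finite by Lemma~\ref{lem:DH}.

Write $G\approx H$ if, for each $\delta>0$, we have $H(t-\delta)\le G(t)\le H(t+\delta)$ for all large $t$. Let $A$ be a typical realization of $Z'$. Then $Z\approx A(\cdot-\eta)$ for a finite random variable $\eta$. Also $A(t)=O(e^{\theta t})$ for some $\theta$. Since $Z(t)\ge Z_1(t-\sigma_1)+Z_2(t-\sigma_2)$, we have $2A(t-C)\le A(t)$ for large $t$. It suffices to prove that $A(t+s)/A(t)\to e^{\lambda s}$ for some $\lambda>0$, for then $Z/A\to e^{-\lambda\eta}$.

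\emph{Step 2: a functional equation.} Write $Z(t)=Y(t)+Z_1(t-\sigma_1)$. Fix typical values of all clocks except the first clock of the first child. Varying that clock translates $Z_1$ at large times and leaves $Y$ unchanged. Hence, for almost every $y$ in a half-line $(y_0,\infty)$, there is a number $\Phi(y)$ such that
\begin{equation}\label{Phi}
Y+A(\cdot-y)\approx A(\cdot-\Phi(y)).
\end{equation}
As $A$ is unbounded and $Y$ is nondecreasing, $\Phi$ is well defined, nondecreasing and 1-Lipschitz. So \eqref{Phi} extends to all $y>y_0$. Moreover $\Phi$ is bounded above, because $Y\ge Z_2(\cdot-\sigma_2)$.

By Helly's theorem, every sequence tending to infinity has a subsequence $t_n$ along which $A(t_n+\cdot)/A(t_n)\to g$ and $Y(t_n+\cdot)/A(t_n)\to G$ pointwise, with values in $[0,\infty]$. We have $g(0)=1$ and $g(-\infty)=0$. For each $y>y_0$,
\begin{equation}\label{geq}
g(s-\Phi(y))=G(s)+g(s-y)\qquad\text{for all but countably many }s.
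\end{equation}

\emph{Step 3: finite limits are exponential.} Suppose that $g$ is finite. Convolve \eqref{geq} with a smooth probability density of compact support, and let $h$ be the derivative of the smoothed $g$. Then $h$ is continuous, nonnegative and not identically zero. Differentiating in $y$ gives, for almost every $y$,
\[
h(s)=\Phi'(y)\,h\bigl(s+y-\Phi(y)\bigr)\qquad\text{for all }s.
\]
The numbers $d$ for which $h(\cdot+d)$ is a positive multiple of $h$ form a closed group. This group contains the range of the continuous unbounded function $y-\Phi(y)$, so it is $\mathbb R$. Therefore $h(s)=ce^{\lambda s}$, where $\lambda>0$ because $g(-\infty)$ is finite. Furthermore,
\[
\Phi'(y)=e^{-\lambda(y-\Phi(y))}\quad\text{a.e.}
\]
This equation determines $\lambda$ from $\Phi$, independently of the smoothing and of the subsequence. Hence $g(s)=e^{\lambda s}$. It also shows that $e^{-\lambda\Phi(y)}-e^{-\lambda y}$ is constant, and the constant is positive since $\Phi$ is bounded above. Thus $\Phi$ is strictly increasing and $\Phi(y)<y$.

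\emph{Step 4: all limits are finite.} Since $A(t)e^{-2\theta t}\to0$, there are $t_n\to\infty$ with $A(t_n+s)\le2e^{2\theta s}A(t_n)$ for all $s\ge0$. So one finite limit exists, and $\Phi$ has the properties just found. Suppose that another limit $g$ has $s^*=\sup\{s:g(s)<\infty\}<\infty$. Fix $y_0<y<y'$, and choose $s$ outside the exceptional sets with
\[
\Phi(y)<s-s^*<\min(\Phi(y'),y).
\]
Equation \eqref{geq} for $y'$ gives $G(s)<\infty$. The same equation for $y$ then gives $g(s-\Phi(y))<\infty$, a contradiction.
\end{proof}

The converse needs neither moments of $W$ nor a rate of convergence.

\begin{lemma}\label{lem:suff}
If the strong law holds, then almost surely the top $K$ vertices persist for every $K$.
\end{lemma}
\begin{proof}
By \eqref{SL}, $Z_v(t-b_v)/A(t)\to w_v:=e^{-\lambda b_v}W_v>0$ for every $v$, where $W_v$ has the law of $W$. Put $w=w_{v_1}+w_{v_2}$.

\emph{Step 1: the set $U_\eps=\{v:w_v\ge\eps\}$ is finite.} It is closed under taking parents and has at most $w/\eps$ members in each generation. By K\"onig's lemma, it suffices to exclude the event $E$ that it contains an infinite descending path.

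Let $\mathcal G_j$ be generated by the clocks of generations before $j$. Given $\mathcal G_j$, the vertices $v$ of generation $j$ start such paths independently, with probabilities $p_v$ at most the value of $x\mapsto\Pp(W\ge x)$ at $\eps e^{\lambda b_v}$. The first birth time in generation $j$ tends to infinity, so eventually all $p_v\le1/2$. On $E$, L\'evy's zero--one law gives $\prod_v(1-p_v)=\Pp(E^c\mid\mathcal G_j)\to0$, and hence $\sum_vp_v\to\infty$. It follows that $\Pp(w\ge m\eps\mid\mathcal G_j)\to1$ on $E$ for every $m$. Thus $w=\infty$ on $E$, and $\Pp(E)=0$.

\emph{Step 2: late children are uniformly small.} We claim that
\begin{equation}\label{late}
\sup_tZ_i(t-\sigma_i)/A(t)\to0\quad\text{a.s. as }i\to\infty.
\end{equation}
By \eqref{potter} we may restrict $t$ to integers. Condition on $(\sigma_i)$, and put $Y_i(n)=Z_i(n-\sigma_i)/A(n)$. Let $(Y_i')$ be a conditionally independent copy. The sums $S=\sum_iY_i$ and $S'=\sum_iY_i'$ are almost surely convergent sequences. Put $\|y\|_m=\sup_{n\ge m}|y(n)-y(m)|$. L\'evy's inequality for symmetric summands~\cite[Proposition 2.3]{LT} gives
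\[
\Pp\bigl(\sup_i\|Y_i-Y_i'\|_m>\eps\bigr)\le2\,\Pp(\|S-S'\|_m>\eps)\to0\qquad(m\to\infty).
\]
If $\sigma_i>m$, then $Y_i(m)=Y_i'(m)=0$. Also, by \eqref{potter} and the finiteness of $\sup Z/A$, we have $\Pp(Y_i'(n)\le\eps)\ge1/2$ for all such $i$ and all $n$, once $m$ is large. By considering the first pair $(i,n)$ with $\sigma_i>m$ and $Y_i(n)>2\eps$, we see that such a pair exists with probability at most $4\Pp(\|S-S'\|_m>\eps)$. This proves \eqref{late}, which then holds for the children of every vertex.

\emph{Step 3: there are no ties.} Call either side of an edge a \emph{branch}. Its size divided by $A(t)$ has a limit in $(0,w)$, which we call its mass. Given two distinct branches, there is a vertex $y$ that lies, with all its descendants, in one branch and outside the other. The difference of their masses is $e^{-\lambda b_y}W_y+R$, where $(b_y,R)$ is independent of $W_y$. The variable $W$ has no atoms, being $e^{-\lambda X_1}$ times an independent positive variable. So all masses are almost surely distinct.

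By \eqref{late}, $\psi(v)/A(t)$ converges to the largest mass $\Psi(v)<w$ of a branch obtained by deleting $v$. The numbers $\Psi(v)$ are distinct. Take any $K$ vertices, and choose $\eps$ so that they all have $\Psi<w-3\eps$ and both roots lie in $U_\eps$. By Steps 1 and 2, at all large times every $v\notin U_\eps$ has at most $2\eps A(t)$ descendants, including itself. So $\psi(v)\ge(w-3\eps)A(t)$ for all these $v$. The top $K$ vertices therefore eventually lie in the finite set $U_\eps$, where they are ordered by $\Psi$.
\end{proof}

\begin{theorem}\label{thm:crit}
Suppose that $\rho(\theta)<\infty$ for some $\theta$. The following are equivalent:
\begin{itemize}
\item[(a)] Almost surely, a persistent centroid exists.
\item[(b)] Almost surely, the top $K$ vertices persist for every $K$.
\item[(c)] Almost surely, the proportion of $T_n$ on $v_1$'s side of the edge $v_1v_2$ converges to a limit in $(0,1)$.
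\end{itemize}
If also $\sum_kf(k)^{-2}<\infty$, they are equivalent to:
\begin{itemize}
\item[(d)] For every $s>0$, the ratio $M(t+s)/M(t)$ has a finite limit as $t\to\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (c) is the strong law, and (b) implies (a). Apply Lemmas~\ref{lem:nec} and~\ref{lem:suff}, and Lemma~\ref{lem:mean} in the Appendix.
\end{proof}

\section{Existence of a persistent centroid}\label{sec:exist}

\subsection{Asymptotically linear attachment}

The next lemma does not require $\rho(\lambda)=1$ to have a solution. There is none, for example, if $f(k)=k(1-2/\log k)$ for large $k$ and $f(1)$ is small enough: then $\rho(1)<1$, while $\rho(\theta)=\infty$ for $\theta<1$.

We use a theorem of Deny~\cite{Deny}. If $\mu$ is a positive Radon measure with support $[0,\infty)$, then every continuous nonnegative solution of $g=g*\mu$ on $\mathbb R$ is a mixture of those exponentials $e^{\theta s}$ for which $\int e^{-\theta a}\,d\mu(a)=1$.

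\begin{lemma}\label{lem:lin}
If $f(k)/k\to c\in(0,\infty)$, then condition (d) holds.
\end{lemma}
\begin{proof}
Let $\xi(t)=\#\{i:\sigma_i\le t\}$ and $\mu(t)=\E\xi(t)$. Then $\mu'(t)=\E f(1+\xi(t))\sim c\mu(t)$, so $\mu(t+s)/\mu(t)\to e^{cs}$. In particular, $\rho(\theta)=\int e^{-\theta a}\,d\mu(a)$ is infinite for $\theta<c$.

The total birth rate is comparable to the population size, so $M'/M$ is bounded above and below by positive constants. The functions $M(t+\cdot)/M(t)$ are therefore precompact as $t\to\infty$. Let $g$ be a limit along $t_n$. It is continuous, with $g(0)=1$ and $g(-\infty)=0$. In the identity
\[
M(t_n+s)=1+\int_{[0,t_n+s]}\mu(t_n+s-u)\,dM(u),
\]
the integral over $u\le t_n-R$ is $e^{cs}(1+o(1))$ times its value at $s=0$, as $R\to\infty$, uniformly in $n$. Divide by $M(t_n)$, let $n\to\infty$, and then let $R\to\infty$. We obtain
\[
g(s)=\int_0^\infty g(s-a)\,d\mu(a)+\beta e^{cs}\qquad\text{for some }\beta\ge0.
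\]
If $\beta=0$, Deny's theorem shows that $\rho(\lambda)=1$ has a solution, necessarily unique, and that $g(s)=e^{\lambda s}$. If $\beta>0$, iteration shows that $\rho(c)<1$ and that $g-\beta e^{cs}/(1-\rho(c))$ is a nonnegative solution of the homogeneous equation. Now $\rho$ never equals 1, so this solution is zero and $g(s)=e^{cs}$. Which case occurs depends only on $f$, so the limit $g$ is unique.
\end{proof}

\subsection{Superlinear attachment}

Here the process may grow faster than any exponential, or explode, and we argue differently. Put $L(k)=f(k)/k$. In this subsection we assume Iyer's condition
\begin{equation}\label{AI}
L(j)\le C_1L(k)\qquad\text{for all }j\le k.
\end{equation}
It holds whenever $L$ is eventually nondecreasing, and it implies $f(k)\ge ck$. The existence of the hub in the next lemma is known~\cite{Iyer}, but we need the accompanying estimates. Let $y_v=b_v+\lim_k\zeta_{v,k}$.

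\begin{lemma}\label{lem:deg}
There is $\gamma\in(0,1)$ such that, almost surely, for all large $m$:
\begin{itemize}
\item[(i)] $\Delta_m\ge m^\gamma$.
\item[(ii)] If $v\in T_m$ has $\deg_mv\le2$, then $\deg_nv\le m^{-\gamma}\Delta_n$ for all $n\ge m$.
\item[(iii)] There are at most $m^{13}$ distinct sets $\{v\in T_m:\deg_nv\ge k\}$ with $n\ge m$ and $k\ge1$.
\end{itemize}
Moreover, there is a persistent hub $h$, and $y_h<y_v$ for all other $v\in\bigcup_nT_n$.
\end{lemma}
\begin{proof}
(i) The total weight of $T_n$ is at most $2C_1nL(\Delta_n)$. Hence $\Delta_n$ increases with conditional probability at least $\Delta_n/(2C_1n)$. For $n\ge3$, this gives
\[
\E\Bigl[\frac1{\Delta_{n+1}-1}\Bigm|T_n\Bigr]\le\Bigl(1-\frac1{2C_1n}\Bigr)\frac1{\Delta_n-1}.
\]
By supermartingale convergence, $\Delta_n\ge n^{1/(3C_1)}$ eventually.

(ii) Condition on $T_m$, and suppose that $\Delta=\Delta_m\ge m^{1/(3C_1)}$. Put $q=\lfloor\Delta^{1/(4C_1^2)}\rfloor$. For $k\ge\Delta/q$, let $Y_k$ be the time that a fixed vertex of degree $\Delta$ takes to reach degree $qk$, minus the time that $v$ takes to pass from degree 2 to degree $k$. If all $Y_k$ are negative, then $\deg_nv\le\Delta_n/q$ for all $n\ge m$.

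Let $\theta=pL(\Delta)$, where $p$ is a constant and $m$ is large. Then
\[
\E e^{\theta Y_k}=\prod_{\Delta\le i<qk}\Bigl(1-\frac\theta{f(i)}\Bigr)^{-1}\prod_{2\le i<k}\Bigl(1+\frac\theta{f(i)}\Bigr)^{-1}.
\]
We have $\theta/f(i)\le pC_1/i$ for $i\ge\Delta$, and $\theta/f(i)\ge p/(C_1i)$ for $i\le\Delta$. The indices common to both products thus contribute a bounded factor. The others contribute at most
\[
Cq^{pC_1}(\Delta/q)^{-p/C_1}\le C\Delta^{-p/(2C_1)}\le Cm^{-3},
\]
if $p$ is large enough. The maximal inequality for the martingale $e^{\theta Y_k}/\E e^{\theta Y_k}$ gives $\Pp(\text{some }Y_k\ge0)\le Cm^{-3}$. Sum over $v$ and apply the Borel--Cantelli lemma.

(iii) The clocks of $v_j$ are independent of its birth time and of the clocks of earlier vertices. The limit $\lim_k\zeta_k$ has density at most $f(1)$. So, except with probability $O(m^{-2})$, the numbers $y_v$, $v\in T_m$, are more than $2m^{-4}$ apart. Since $\sum_{i>k}f(i)^{-2}\le C/k$, Kolmogorov's inequality shows that, except with probability $O(m^{-2})$,
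\[
|b_v+\sigma_{v,k}-s_k-y_v|\le m^{-4}\qquad\text{for all }v\in T_m,\ k\ge m^{11}.
\]
For all $k\ge m^{11}$, the vertices of $T_m$ then have their $k$th children in the same order, that of the $y_v$. For each $k$, the sets in (iii) are initial segments of a single order, and the bound follows.

By (ii), only finitely many vertices ever have maximal degree. The one with smallest $y_v$ is the first to reach every large degree, which gives the last assertion.
\end{proof}

The main step is to bound the descendants of a set of late vertices in terms of the size of that set. We do this by conditioning on which vertices are siblings.

\begin{lemma}\label{lem:comp}
For $m\ge3$, let $\cO_m$ be a random set of vertices disjoint from $T_{m-1}$, such that $\cO_m\cap T_n$ is determined by $T_n$. Let $R_m$ consist of $\cO_m$ and all its descendants, and put $a_m=\sup_n|\cO_m\cap T_n|/\Delta_n$. Almost surely,
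\[
\sup_n\frac{|R_m\cap T_n|}n\le2a_m+o(1)\qquad(m\to\infty).
\]
\end{lemma}
\begin{proof}
Let $\cP$ be the partition of $\{3,4,\dots\}$ into classes of siblings $B_1,B_2,\dots$, listed by their least elements $m_1<m_2<\cdots$. Put $n_j(n)=|B_j\cap[1,n]|$. The number of leaves of $T_n$ is
\[
\ell_n=2+\sum_j(n_j(n)-1)_+\ge\Delta_n.
\]
The probability of a history up to time $n$ depends only on its partition, because the partition determines all the degrees involved. Consequently, \emph{given $\cP$ and the parents of $B_1,\dots,B_{j-1}$, the parent of $B_j$ is uniform among the leaves of $T_{m_j-1}$.}

For a given $m$, let $x_n$ be the fraction of leaves of $T_n$ that lie in $R_m$, and let $c_j$ indicate that the parent of $B_j$ lies in $R_m$. Given $\cP$, the variables $e_j=c_j-x_{m_j-1}$ are martingale differences bounded by 1.

Let $J_r=\{j:2^r\le\ell_{m_j-1}<2^{r+1}\}$. By Lemma~\ref{lem:deg}, for large $r$ the following hold:
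\begin{itemize}
\item each $j\in J_r$ has $2^r\le m_j\le2^{Cr}$, and $n_j(n)\le2^{-\gamma r}\Delta_n$ for all $n$;
\item there are at most $2^{Cr}$ distinct sets $S_r(n,k)=\{j\in J_r:n_j(n)\ge k\}$.
\end{itemize}
These sets and properties are determined by $\cP$. Apply Azuma's inequality given $\cP$, with a union bound over the sets and over $m\le2^{Cr}$; for larger $m$ the $e_j$, $j\in J_r$, vanish. Since $\sum_r2^{Cr}e^{-r^2/2}<\infty$, almost surely for all large $r$ and all $m,n,k$,
\[
\Bigl|\sum_{j\in S_r(n,k)}e_j\Bigr|\le r\,|S_r(n,k)|^{1/2}.
\]
Take either $w_j=n_j(n)$ or $w_j=(n_j(n)-1)_+$, and put $V_r=\sum_{j\in J_r}w_j$ and $\delta_r=r2^{-\gamma r/2}$. Summing over $k$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{block}
\Bigl|\sum_{j\in J_r}e_jw_j\Bigr|\le r\,(2^{-\gamma r}\Delta_nV_r)^{1/2}\le\delta_r(V_r+\Delta_n).
\end{equation}

Let $m$ be large, and define $r_0$ by $2^{r_0}\le\ell_{m-1}<2^{r_0+1}$. Then $c_j=0$ in all blocks before $r_0$, and the children of $h$ form a class in one of those blocks. Put
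\[
D=\sum_{i\ge r_0}\delta_i,\qquad z_r=a_m+D+3\sum_{i=r_0}^r\delta_i.
\]
We show by induction on $n$ that $x_n\le z_r$ whenever $2^r\le\ell_n<2^{r+1}$ and $r\ge r_0$. For $n<m$ we have $x_n=0$. For $n\ge m$, take $w_j=(n_j(n)-1)_+$. The roots of the forest $R_m\cap T_n$ lie in $\cO_m$, so counting its leaves and using \eqref{block} gives
\[
\ell_nx_n\le a_m\Delta_n+\sum_jc_jw_j\le(a_m+D)\Delta_n+\sum_{i=r_0}^r(z_i+\delta_i)V_i.
\]
The class of children of $h$ shows that $\Delta_n+\sum_{i\ge r_0}V_i\le\ell_n$. The first $2^r$ leaves are accounted for before block $r$ begins, so $V_r\le\ell_n-2^r\le\ell_n/2$. Since $\delta_i\le2\delta_{i+1}$, both $a_m+D$ and $z_i+\delta_i$, for $i<r$, are at most $z_r-\delta_r$. Hence
\[
\ell_nx_n\le(z_r-\delta_r)(\ell_n-V_r)+(z_r+\delta_r)V_r\le z_r\ell_n,
\]
which completes the induction.

Thus $x_n\le a_m+4D$ for all $n$. Now \eqref{block} with $w_j=n_j(n)$ gives
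\[
|R_m\cap T_n|\le a_m\Delta_n+\sum_jc_jn_j(n)\le(2a_m+6D)n.
\]
Finally, $D\to0$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:super}
Suppose that \eqref{AI} holds and $\sum1/f(k)<\infty$, or that $L$ is eventually nondecreasing and unbounded. Then $\psi_n(h)/n\to0$ almost surely.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:comp} with $\cO_m=\{v_m\}$ shows that the largest share ever held by the subtree of $v_m$ tends to zero. It therefore suffices to fix a potential vertex $u$ and a branch $\Gamma$ obtained by deleting $u$, and to show that $|\Gamma\cap T_n|=o(n)$ on the event $\{h=u\}$.

If $\sum1/f(k)<\infty$, then on this event the process explodes at time $b_u+\sum_iX_{u,i}$. The explosion time of $\Gamma$ is independent of $X_{u,i}$ for large $i$. The two times therefore differ almost surely, and $\Gamma\cap\bigcup_nT_n$ is finite.

Now suppose that $\sum1/f(k)=\infty$ and that $L$ eventually increases to infinity. There is no explosion, since $h$ needs infinite time to reach infinite degree. Let $\cS_K$ be the set of vertices reached from the roots through children of rank at most $K$. Let $\cO_K$ consist of the children of rank greater than $K$ of vertices in $\cS_K\setminus\{u\}$. For large $K$, we have $\Gamma\subset\cS_K\cup R_K$. The set $\cS_K$ grows at most exponentially in time, whereas the degree of $h$ grows faster, because $s_k=o(\log k)$. So $|\cS_K\cap T_n|=o(n)$. By Lemma~\ref{lem:comp}, it remains to show that $a_K\to0$ in probability on $\{h=u\}$, along some sequence of values of $K$.

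\emph{Step 1: the choice of $K$.} Put $\eps_i=2/\log(i+1)$. Let $K$ run through the infinitely many indices at which $L(i)e^{\eps_i}$ attains a new maximum, and put $\Lambda=L(K)$. For $i\le K$ we have $\Lambda/f(i)\ge(1+\eps_i-\eps_K)/i$. Therefore
\[
P_j(\Lambda)\le\frac C{j\log^2(j+1)}\qquad(j\le K).
\]
As $\Lambda\to\infty$, dominated convergence gives $\rho_K:=\sum_{j\le K}P_j(\Lambda)\to0$.

\emph{Step 2: a time at which the hub dominates.} Put $g(d)=1/P_d(\Lambda)$, with $g(0)=1$. Fix an integer $p>1/\gamma$, and let $k_1$ be the least $k$ with $L(k+1)>\Lambda/p$. Then $k_1<K$ and $k_1\to\infty$. Let $t_1$ be the time at which $u$ has its $k_1$th child, and let $d_v$ be the number of children of $v$ at that time. On $\{h=u\}$, for large $K$, all $d_v\le k_1$, and
\[
Q:=\sum_{v\ne u,\ b_v\le t_1}\frac{g(d_v)}{g(k_1)}\le\sum_{v\ne u,\ b_v\le t_1}\Bigl(p\,\frac{d_v+1}{k_1+1}\Bigr)^p,
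\]
because $\Lambda/f(i)\ge p/i$ for $i\le k_1$. For fixed $v$, the ratio $(d_v+1)/(k_1+1)$ tends to zero, since $y_v>y_h$ and $L\to\infty$. For $v=v_m$ with $m$ large, it is at most $m^{-\gamma}$ by Lemma~\ref{lem:deg}(ii). Hence $Q\to0$ almost surely on $\{h=u\}$.

\emph{Step 3: the hub keeps its lead.} Condition on the process up to time $t_1$, and suppose that all $d_v\le k_1$ and that $\rho_K\le1/2$. Define
\[
G_v(k)=\frac{g(k)}{g(k_1)}\,e^{-\Lambda(b_v+\sigma_{v,k}-t_1)}.
\]
For children born after $t_1$, this is a martingale in $k$. A vertex already present has $\E G_v(K+1)=g(d_v)/g(k_1)$. A later vertex has $\E G_v(K+1)=\E e^{-\Lambda(b_v-t_1)}/g(k_1)$. The future members of $\cS_K$ that descend from the future children of a present vertex $v'$ contribute at most $g(d_{v'})\rho_K/(1-\rho_K)$ to $\sum_v\E e^{-\Lambda(b_v-t_1)}$. Hence
\[
\E\sum_{v\in\cS_K\setminus\{u\}}G_v(K+1)\le Q+2\rho_K(Q+1).
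\]
The ratio $G_v(i)/G_v(i-1)$ has mean 1 and second moment at most $1+\Lambda^2/f(i)^2$. This is at most $1+i^{-2}$ for $i>K$, and at most $1+p^2i^{-2}$ for $i>k_1$. Put $Y_v=\sup_{k>K}G_v(k)$. By Doob's inequality, $\sum_{v\in\cS_K\setminus\{u\}}Y_v\to0$ in probability on $\{h=u\}$. Also $G_u(k_1)=1$, so $\inf_{k\ge k_1}G_u(k)\ge1/2$ with probability tending to 1.

Suppose that this last bound holds and that $\sum_vY_v<1/2$. If at some time $v\in\cS_K\setminus\{u\}$ has $k>K$ children and $u$ has $k'$, then $g(k)/g(k'+1)\le2Y_v<1$. Thus $k\le k'$. Since $g(i)/i$ is nonincreasing for $i\ge K$, we get $k/(k'+1)\le2Y_v$. Therefore $a_K\le2\sum_vY_v$, as required.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Under any one of the following conditions, almost surely some vertex is the unique centroid of $T_n$ for all large $n$:
\begin{itemize}
\item[(i)] $1<\rho(\theta)<\infty$ for some $\theta>0$;
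\item[(ii)] $f(k)/k$ converges to a finite limit;
\item[(iii)] $f(k)/k$ is eventually nondecreasing and unbounded;
\item[(iv)] condition \eqref{AI} holds and $\sum1/f(k)<\infty$.
\end{itemize}
In cases (i) and (ii), the top $K$ vertices persist for every $K$. In cases (iii) and (iv), the persistent centroid is the persistent hub.
\end{theorem}
\begin{proof}
For (i), combine Lemma~\ref{lem:malth} in the Appendix with Theorem~\ref{thm:crit}. If $f(k)/k\to0$, then $\rho$ is finite on $(0,\infty)$ and $\rho(0+)=\infty$, so (i) holds. For a positive limit, use Lemma~\ref{lem:lin} and Theorem~\ref{thm:crit}. Cases (iii) and (iv) follow from Lemma~\ref{lem:super}.
\end{proof}

\begin{corollary}
The centroid persists almost surely if $f$ is convex, concave, or regularly varying of index different from 1. In particular, it persists for $f(k)=k^p$ for every real $p$.
\end{corollary}
\begin{proof}
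If $f$ is convex or concave, then $f(k)/k$ converges in $[0,\infty]$. An infinite limit requires convexity. In that case $kf(k+1)-(k+1)f(k)$ is nondecreasing, so $f(k)/k$ is eventually monotone and (iii) holds. Regular variation of index less than 1 gives (ii), and of index greater than 1 gives (iv).
\end{proof}

The top $K$ statement cannot be extended to (iii) and (iv). If $\sum k/f(k)<\infty$, then with positive probability every $T_n$ is a star, and second place is always tied.

\section{Failure of persistence}\label{sec:fail}

The first example below has a persistent hub, by~\cite{Iyer}, and fails through irregular growth alone. The second uses rapidly increasing rates, as do the nonmonotone examples in~\cite{GI,Iyer2}.

\begin{theorem}\label{thm:fail}
\begin{itemize}
\item[(i)] For every $\delta\in(0,1)$, there is a nondecreasing $f$ with $k\le f(k)\le(1+\delta)k$ for all $k\ge2$ such that, with positive probability, there is no persistent centroid.
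\item[(ii)] There is a nondecreasing $f$ such that, almost surely, infinitely many different vertices are at some time the unique centroid.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Put $b=1+\delta$, and fix $1<\lambda<\theta<b$. We choose $1=K_0<2=k_0<K_1<k_1<\cdots$ and set
\[
f(k)=\begin{cases}bk,&K_j<k\le k_j,\\ \max(bk_j,k),&k_j<k\le K_{j+1}.\end{cases}
\]
If the second rule is continued forever, $kP_k(\lambda)$ tends to zero. If the first is continued forever, it tends to infinity. For $j\ge1$, take $K_j$ so large that $K_jP_{K_j}(\lambda)<2^{-j}P_1(\lambda)$. Let $k_j$ be the first later index with $k_jP_{k_j}(\lambda)\ge2^{-j}P_1(\lambda)$; the left side is then at most twice the right.

For $x\in\{\lambda,\theta\}$, the ratio $P_k(x)/P_{k_j}(x)$ is at most $C(k_j/k)^{x/b}$ on the first stretch and at most $C(k_j/k)^x$ on the second. Hence
\begin{equation}\label{stage}
\sum_{K_j<k\le K_{j+1}}P_k(x)\le Ck_jP_{k_j}(x),
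\end{equation}
with $C$ independent of $f(1)$ and of the $K_j$. We may thus fix $f(1)\le1$ at the outset so that $\rho(\lambda)\le1/4$, even if some $K_j$ is infinite.

Put $t_j=s_{k_j}$. Since $\sum f(k)^{-2}$ is bounded uniformly in our choices, $P_k(x)\asymp e^{-xs_k}$, and so $k_j\asymp2^{-j}e^{\lambda t_j}$. Summing \eqref{stage} over the stages from $j$ onward gives
\[
\sum_{k>K_j}P_k(\theta)\le Ck_je^{-\theta t_j}.
\]
Before choosing $K_j$, continue the second rule forever. The resulting $\rho$ is finite and continuous on $(1,\infty)$, so it is at most $1/2$ at some $\theta_j\in(1,\lambda)$. Now take $K_j$ large enough that also $e^{\theta_jt_j}\le2^{-j}k_j$.

The descendants of $v_1$ reached through ranks at most $K_j$ have $\E\sum e^{-\theta_jb_v}\le2$. The other descendants have $\E\sum e^{-\theta b_v}\le2\sum_{k>K_j}P_k(\theta)$, as one sees by splitting at the first larger rank. Therefore, for $u\ge0$,
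\[
M(t_j-u)\le(2^{1-j}+Ce^{-\theta u})k_j.
\]
On the other hand, Chebyshev's inequality for $\sigma_{k_j}$ gives $M(t_j+C_0)\ge k_j/2$ for some constant $C_0$. If condition (d) held, its limit would be $e^{\lambda's}$, with $\lambda'\le\lambda$ because $M(t)\le2e^{\lambda t}$. We would obtain $e^{-\lambda'(u+C_0)}\le Ce^{-\theta u}$ for all $u\ge0$, which is false. Theorem~\ref{thm:crit} now gives the assertion.

(ii) We take $f=F_j$ on $(k_{j-1},k_j]$, starting with $k_0=0$ and $k_1=F_1=1$. Let $u_j$ be the first vertex to reach degree $k_j+1$, and let $n_j$ be the size of the tree at that moment. Their joint law depends only on $f(1),\dots,f(k_j)$.

Given these values, choose $N$ with $\Pp(n_j>N)\le2^{-j}$. Take $F_{j+1}\ge F_j$ so large that, if $n_j\le N$, the next $N+1$ vertices all attach to $u_j$ with probability at least $1-2^{-j}$. This is possible provided that $k_{j+1}>k_j+N+1$. After those steps, $u_j$ is the unique centroid.

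It remains to choose $k_{j+1}$. Suppose that $f$ is continued by the constant $F_{j+1}$. For fixed $m$, the times at which $v_1,\dots,v_m$ reach degree $k+1$, centered and divided by $\sqrt k$, converge jointly to independent and identically distributed normal variables. So the probability that one of $v_1,\dots,v_j$ is first has upper limit at most $j/m$. As $m$ is arbitrary, we can choose $k_{j+1}$ with $\Pp(u_{j+1}\in\{v_1,\dots,v_j\})\le2^{-j}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

We have characterized persistence for attachment functions of exponential growth, proved it for all convex and all concave functions, and shown that it can fail for nondecreasing functions that are nearly linear. The following questions are not settled here.
\begin{itemize}
\item[(i)] We have no criterion when $\rho$ is identically infinite. In particular, we do not know whether $f(k)/k\to\infty$ alone implies persistence. A positive answer would give persistence whenever $f(k)/k$ has a limit in $[0,\infty]$.
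\item[(ii)] When $\sum f(k)^{-2}=\infty$ and condition (i) of Theorem~\ref{thm:main} fails, our criterion is the probabilistic statement (c). An equivalent condition in terms of $f$ would be useful.
\item[(iii)] Jog and Loh asked when the persistent hub and the persistent centroid coincide. Theorem~\ref{thm:main} shows that they do for regular superlinear functions. We do not know the full class of functions for which they coincide almost surely.
\end{itemize}

\appendix
\section{Strong laws for the branching process}

All sums over vertices in this appendix run over $v_1$ and its descendants.

\begin{lemma}\label{lem:mean}
Suppose that $f$ has exponential growth and $\sum f(k)^{-2}<\infty$. Then the strong law holds if and only if condition (d) holds.
\end{lemma}
\begin{proof}
We begin with three observations. First, suppose that $\chi_v$ is a square-integrable function of $b_v$ and the clocks of $v$, with mean zero given $b_v$. Then the $\chi_v$ are orthogonal, because of any two distinct vertices, one is not an ancestor of the other.

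Second, $\E e^{-x\zeta_i}\le\exp(\frac{x^2}2\sum f(k)^{-2})$ for $x>0$. By Doob's inequality, $\omega=\sup_{i\ge0}(-\zeta_i)\ge0$ has all exponential moments.

Third, for $t\ge0$ we have the renewal equation $M(t)=1+\E\sum_iM(t-\sigma_i)$. Choose $C_0>0$ with $\Pp(\sup_i\zeta_i\le C_0)\ge1/2$, and $x_0$ with $\Pp(\sigma_2\le x_0)\ge3/4$. Then, for all real $t$,
\begin{equation}\label{H}
H(t):=\sum_{i\ge1}M(t-s_i)\le2M(t+C_0),\qquad M(t+x_0)\ge\tfrac32M(t).
\end{equation}

\emph{Necessity of (d).} Assume \eqref{SL}. Take $\theta>\lambda$ with $\rho(\theta/2)<1$, and put $M^*(t)=\max_{x\ge0}e^{-\theta x}M(t+x)$. The renewal equation gives
\[
Z(t)-M(t)=\sum_v\Bigl(\sum_iM(t-b_v-\sigma_{v,i})-\E\Bigl[\sum_iM(t-b_v-\sigma_{v,i})\Bigm|b_v\Bigr]\Bigr).
\]
By \eqref{H}, the expected number of childless vertices at time $b$ is at least $e^{-f(1)x_0}(M(b)-M(b-x_0))\ge cM(b)$. Each of them starts a fresh copy of $Z$, so $M(x-b)\le CM(x)/M(b)$. Orthogonality and \eqref{H} now give
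\[
\operatorname{Var}Z(t)\le4\int_{[0,t]}\E M(t-b+\omega+C_0)^2\,dM(b)\le CM^*(t)^2\int_{[0,\infty)}\frac{dM(b)}{M(b)^2}\le CM^*(t)^2.
\]
Given $t$, choose $t'\ge t$ with $M^*(t)=e^{-\theta(t'-t)}M(t')$. Then $M^*(t')=M(t')$, and the Paley--Zygmund inequality gives $\Pp(Z(t')\ge M(t')/2)\ge c$. Since $\sup Z/A<\infty$ almost surely, $M(t')\le CA(t')$. By \eqref{potter}, $M^*(t)\le CA(t)$. So $Z/A$ is bounded in $L^2$, and $M/A\to\E W\in(0,\infty)$. This implies (d).

\emph{Sufficiency of (d).} The limit in (d) is $e^{\lambda s}$, with $\lambda>0$ by \eqref{H}. We use \eqref{potter} for $M$, with $\kappa=0.99\lambda$ and $\theta=1.01\lambda$. Put
\[
\bar M(t)=\int_{-\infty}^tM,\qquad F_v(t)=\sum_i\bar M(t-b_v-\sigma_{v,i}),\qquad\|F\|=\sup_{t\ge0}\frac{|F(t)|}{M(t)}.
\]
We have $\E[F_v(t)\mid b_v]=\bar M(t-b_v)-(t-b_v)_+$. Hence
\begin{equation}\label{dec}
\int_0^tZ=\bar M(t)+\sum_{r\ge0}D_r(t),\qquad D_r=\sum_{v:\ r\le b_v<r+1}\bigl(F_v-\E[F_v\mid b_v]\bigr).
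\end{equation}
Suppose that $F_v'$ is formed by replacing each $\zeta_{v,i}$ by a number $\zeta_i'$, where both sequences are at least $-\omega'\le0$. By \eqref{H} and \eqref{potter},
\begin{equation}\label{lip}
\|F_v-F_v'\|\le Ce^{\theta\omega'}e^{-\kappa b_v}\sup_i|\zeta_{v,i}-\zeta_i'|.
\end{equation}

We first show that $\sum_r\E\|D_r\|<\infty$. Put $\eps=e^{-\lambda r/10}$. Divide the positive integers greedily into at most $C\eps^{-2}$ intervals $I_j$, with least elements $i_j$, such that $\sum_{i\in I_j\setminus\{i_j\}}f(i)^{-2}\le\eps^2$. Take $\zeta_i'=\zeta_{v,i_j}$ for $i\in I_j$. Doob's inequality in $L^4$ on each interval gives
\[
\E\sup_i|\zeta_{v,i}-\zeta_i'|^4\le C\eps^{-2}\eps^4.
\]
By \eqref{lip} and H\"older's inequality, replacing $F_v$ by $F_v'$ changes $D_r$ by a function of expected norm at most $C\eps^{1/2}e^{(\theta-\kappa)r}$.

The modified $D_r(t)$ equals $\sum_j\int_{\mathbb R}H_j(t-y)N_j(y)\,dy$, where $H_j(t)=\sum_{i\in I_j}M(t-s_i)\le H(t)$ and
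\[
N_j(y)=\sum_{v:\ r\le b_v<r+1}\Bigl(\mathbf 1\{b_v+\zeta_{v,i_j}\le y\}-\Pp(b_v+\zeta_{v,i_j}\le y\mid b_v)\Bigr).
\]
By orthogonality,
\[
\E N_j(y)^2\le M(r+1)\Pp(\omega\ge r-y)\le Ce^{\theta r}\min(1,e^{-4\theta(r-y)}).
\]
Also $H(t-y)\le CM(t)\max(e^{-\kappa y},e^{-\theta y})$. Integrating in $y$, we obtain
\[
\E\|D_r\|\le C\eps^{1/2}e^{(\theta-\kappa)r}+C\eps^{-2}e^{(\theta/2-\kappa)r},
\]
which is summable.

Next we show that each $F_v(t)/M(t)$ converges. It suffices to treat $F=F_{v_1}$. For $k\ge1$ put $U_k(t)=\E\sum_{i\ge k}M(t-\sigma_i+\sigma_k)$. For $t\ge0$,
\[
M(t)=1+\E U_1(t-X_1),\qquad U_k(t)=M(t)+\E U_{k+1}(t-X_{k+1}).
\]
If $U$ is nondecreasing, $X$ is exponential of rate $\phi$, and $V(t)=\E U(t-X)$, then
\[
U(t)\le\frac{V(t+x)-e^{-\phi x}V(t)}{1-e^{-\phi x}}\le U(t+x)\qquad(x>0).
\]
Letting $t\to\infty$ and then $x\downarrow0$, we see that convergence of $V/M$ implies convergence of $U/M$. By induction, every $U_k/M$ converges. So does the ratio to $M(t)$ of
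\[
F^k(t):=\E[F(t)\mid\sigma_1,\dots,\sigma_k]=\sum_{i<k}\bar M(t-\sigma_i)+\int_{-\infty}^{t-\sigma_k}U_k.
\]
Resampling the clocks after the $k$th and using \eqref{lip} gives $\E\|F-F^k\|\to0$. Hence $F/M$ converges almost surely.

Each $D_r$ is a finite sum. So \eqref{dec} shows that $M(t)^{-1}\int_0^tZ$ converges almost surely and in $L^1$, to a limit $W/\lambda$ with $\E W=1$. Since $Z$ is monotone, $Z/M\to W$. Finally, $W\ge\sum_ie^{-\lambda\sigma_i}W_i$ gives $\Pp(W=0)\le\Pp(W=0)^2$, so $W>0$ almost surely.
\end{proof}

The last lemma is a Seneta--Heyde theorem of the kind proved by Cohn~\cite{Cohn} and by Biggins and Kyprianou~\cite{BK}. We follow their martingale method, and include a proof because our vertices have infinitely many children.

We use Nerman's ratio theorem~\cite[Theorem 6.3]{Ner}, in the following form. Suppose that $\rho(\lambda)=1$ and $\rho(\theta)<\infty$ for some $\theta<\lambda$. Let $\phi_v(x)\ge0$, $x\ge0$, be a c\`adl\`ag function of $x$ determined by the clocks of $v$, with $\E\sup_xe^{-\theta x}\phi(x)<\infty$. Then
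\[
\frac1{Z(t)}\sum_{b_v\le t}\phi_v(t-b_v)\to\lambda\int_0^\infty e^{-\lambda x}\,\E\phi(x)\,dx\quad\text{a.s.}
\]

\begin{lemma}\label{lem:malth}
If $1<\rho(\theta)<\infty$ for some $\theta>0$, then the strong law holds.
\end{lemma}
\begin{proof}
Let $\rho(\lambda)=1$, and fix $\theta<\kappa<\lambda$. Let $I_t$ be the set of vertices born after time $t$ whose parents are born by time $t$. Put $\nu_t=Z(t)^{-1}\sum_{v\in I_t}\delta_{b_v-t}$. Apply the ratio theorem to
\[
\mathbf 1\{x\ge s\},\qquad\#\{i:x<\sigma_i\le x+a\},\qquad\sum_{\sigma_i>x}e^{-\theta(\sigma_i-x)}.
\]
Almost surely, $Z(t+s)/Z(t)\to e^{\lambda s}$ locally uniformly. Also $\nu_t(0,a]\to\nu(0,a]$ for all $a$, where $\nu$ is a deterministic measure without atoms and $\nu(0,1]>0$. Finally, $\int e^{-\theta a}\,d\nu_t(a)$ stays bounded. Consequently,
\begin{equation}\label{unif}
\int g\,d\nu_t-\int g\,d\nu\to0\quad\text{uniformly over nonincreasing $g$ with }0\le g(a)\le Ce^{-\kappa a}.
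\end{equation}

Choose $c_N$ with $\E e^{-Z(N)/c_N}=e^{-1/4}$, so that $c_N\to\infty$. For $b\ge0$, put $u_N(b)=-\log\E e^{-Z(N-b)/c_N}$. This is nonincreasing in $b$ and at most $1/4$. For large $a$, with probability at least $1/2$, at least $e^{\kappa a}$ members of $I_{a-1}$ are born by time $a$. Their subtrees are independent, so
\[
e^{-u_N(b)}\le\tfrac12+\tfrac12\exp\bigl(-e^{\kappa a}u_N(a+b)\bigr).
\]
Since $2e^{-x}-1\ge e^{-4x}$ on $[0,1/4]$, it follows that
\begin{equation}\label{decay}
u_N(a+b)\le Ce^{-\kappa a}u_N(b)\qquad\text{for all }a,b\ge0\text{ and all }N.
\end{equation}

Let $u$ be a pointwise limit of $u_N$ along a subsequence, and put $S_n=\sum_{v\in I_n}u(b_v)$. Given the clocks of all vertices born by time $n\le N$, the conditional mean of $e^{-Z(N)/c_N}$ is
\[
\exp\Bigl(-Z(n)/c_N-\sum_{v\in I_n}u_N(b_v)\Bigr).
\]
By \eqref{decay} and dominated convergence, this tends to $e^{-S_n}$. So $e^{-S_n}$ is a bounded martingale, and $S_n\to W\in[0,\infty]$ with $\E e^{-W}=e^{-1/4}$. In particular, $W$ is neither almost surely zero nor almost surely infinite.

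Put $J(n)=\int u(n+a)\,d\nu(a)$. By \eqref{unif} and \eqref{decay}, for large $n$,
\[
S_n=Z(n)\bigl(J(n)+o(u(n))\bigr),\qquad S_n\le CZ(n)u(n),\qquad Z(n)u(n)\le CS_{n-1}.
\]
The last bound comes from the members of $I_{n-1}$ born by time $n$. Thus $Z(n)u(n)$ tends to zero on $\{W=0\}$, tends to infinity on $\{W=\infty\}$, and is otherwise eventually bounded away from both. If either of those two events had positive probability, then $Z(n)/Z'(n)\to\infty$ with positive probability. By the regular growth of $Z'$, this would force $\tau_n'-\tau_n\to\infty$, contrary to Lemma~\ref{lem:DH}.

Hence $0<W<\infty$ and $Z(n)J(n)\to W$ almost surely. So $Z/Z'$ converges in $(0,\infty)$ along the integers. It converges along the reals because $Z(n+s)/Z(n)\to e^{\lambda s}$ uniformly for $s\in[0,1]$, and likewise for $Z'$.
\end{proof}

\end{document}
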